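# Sharp error estimates for flux-mortar multipoint flux methods

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the order of convergence of the flux-mortar multipoint flux method of Boon, Gläser, Helmig and Yotov for Darcy flow on non-matching grids. Let $h$ be the subdomain mesh size, $H$ the mortar mesh size and $k$ the mortar degree. We prove that the error is $O(h+H^{k+3/2}+\kappa)$, where $\kappa$ equals $0$, $h^2H^{-3/2}$ or $hH^{-1/2}$ according to the variant of the method. We also prove that none of the three terms can be improved. The constant in the basic estimate does not depend on the number of subdomains, and the analysis covers the MPFA-O scheme on polytopal grids. For the symmetric schemes, under elliptic regularity, the pressure error is $O(h+H^{k+5/2})$ in every variant.

## 1. Known results and new results

Consider
$$u=-K\nabla p,\quad \operatorname{div}u=f\ \text{ in }\Omega,\qquad p=0\ \text{ on }\partial\Omega .$$
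The flux-mortar method [2] couples independent subdomain discretizations through a piecewise polynomial normal flux on the interfaces. This flux is passed to the subdomains by the $L^2$ projection (variant $\flat$) or by the projection onto weakly continuous traces (variant $\sharp$).

For multipoint flux subdomain schemes, the best estimates known to me are Theorems 4.4 and 5.3 of [1]. The table compares them with ours for the velocity and pressure error, for a smooth solution and a fixed decomposition.

| Grids and variant | Bound in [1] | This paper (sharp) |
|---|---|---|
| simplices, $\flat$ | $h+H^{k+1}$ | $h+H^{k+3/2}$ |
| simplices, quadrilaterals, hexahedra; $\sharp$, $k\ge1$ | $h+H^{k+1/2}$ | $h+H^{k+3/2}$ |
| quadrilaterals, hexahedra; $\flat$ | $h^{1/2}+H^{k+1}$ | $h+H^{k+3/2}+h^2H^{-3/2}$ |
| $\sharp$, $k=0$ | $h+H^{1/2}$ | $h+H^{3/2}+hH^{-1/2}$ |
| MPFA-O on polytopes | left open in Remark 5.1 | as for quadrilaterals |

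Also new are the lower bounds, the pressure estimate $O(h+H^{k+5/2})$, and the independence of the number of subdomains. The only compatibility assumption between the grids is the mortar condition A1 of [1].

Except for $\sharp$ with $k=0$, the choice $H=h^{2/(2k+3)}$ now gives first order in $h$. For linear mortars this is $H=h^{2/5}$. The bounds in [1] require $H\lesssim h^{2/3}$ for $\sharp$ and $H\lesssim h^{1/2}$ for $\flat$ on simplices. They never give first order for $\flat$ on quadrilaterals.

**Related work.** Pressure-mortar methods have the error bound $O(h+H^{k+1/2})$ [3, 4]. Gaining half an order from the orthogonality of a flux projection is a classical idea in mortar methods [5]. Chaumont-Frelet, Paredes and Valentin [6] obtained this kind of superconvergence for the primal multiscale hybrid-mixed method. There the two subdomains receive the same flux. Here they receive different projections of it, and the main task is to estimate the resulting defect exactly. Upper bounds of order $h^{1/2}$ for finite volumes with piecewise constant transmission operators appear in [7].

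## 2. Setting and theorems

### 2.1 Geometry and notation

Let $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, be a bounded Lipschitz polytope, divided into Lipschitz polytopes $\Omega_i$ with outer normals $\nu_i$. The interface $\Gamma$ is a union of planar *faces* $F$, each shared by two subdomains. Put $\Gamma_i=\Gamma\cap\partial\Omega_i$. On a given face we label the two sides $1$ and $2$, set $\nu=\nu_1$, and write $\mu_1=\mu$, $\mu_2=-\mu$ for a function $\mu$. The exact interface flux is $\lambda=u\cdot\nu$.

Each $\Omega_i$ has a conforming shape-regular mesh whose cells $T$ have diameter at most $h$ and comparable to $h$. Each face is a union of facets $e$ of each adjacent mesh. The tensor $K$ is symmetric, bounded, uniformly positive definite and uniformly Lipschitz on cells. Let $W_h$ be the space of cellwise constants and $P$ the $L^2$ projection onto it.

Each face has a conforming shape-regular simplicial *mortar mesh* whose elements $\tau$ have diameter at most $H$ and comparable to $H$. The mortar space $\Lambda_H$ consists, face by face, of the continuous or of the discontinuous piecewise polynomials of degree $k$ (discontinuous if $k=0$). Let $\pi$ be the $L^2$ projection onto $\Lambda_H$. No meshes are assumed to be nested.

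We write $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for volume and interface integrals, $\|\cdot\|$ for $L^2$ norms, and $\nabla_\Gamma$ for the tangential gradient. The divergence and the Sobolev norms $\|\cdot\|_r$ are taken subdomain by subdomain, and $\|v\|_V^2=\|v\|^2+\|\operatorname{div}v\|^2$. For $A\subset F$ put
$$|\varphi|_{1/2,A}^2=\iint_{A\times A}\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^n}\,dx\,dy .$$
Squares of norms are summed over subdomains or faces.

We use two geometric facts.

* **(G1)** $|\varphi|_{1/2,\Gamma_i}\le C_0\|\nabla\varphi\|_{\Omega_i}$ for all $\varphi\in H^1(\Omega_i)$.
* **(G2)** The sets $\{y-t\nu_i: y\in F,\ 0<t<c_0\operatorname{dist}(y,\partial F)\}$, for $F\subset\Gamma_i$, are disjoint subsets of $\Omega_i$.

Both hold for any fixed decomposition with suitable $C_0,c_0>0$. Both are invariant under dilation, so they hold uniformly when, for example, the subdomains are the elements of a shape-regular coarse mesh.

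Unless stated otherwise, the constants in $\lesssim$ depend only on $\Omega$, $k$ and the constants in the assumptions of this section. They do not depend on $h$, $H$, or the number and size of the subdomains.

### 2.2 Subdomain schemes

A scheme consists of spaces $V_i\subset H(\operatorname{div},\Omega_i)$, a bilinear form $a_h$ on $V=\prod_iV_i$, and a trace degree $m\in\{0,1\}$. Let $X_i$ be the facetwise polynomials of degree $m$ on $\Gamma_i$, and let $Q_i$ be the $L^2$ projection onto $X_i$. Put
$$R_i=I-Q_i,\qquad \gamma_iv=Q_i(v\cdot\nu_i).$$

**(A) Simplices, $m=1$** [1, §3; 8]. Here $V_i$ is the $\mathrm{BDM}_1$ space, and $a_h$ is the vertex quadrature of $(K^{-1}\cdot,\cdot)$.

**(B) $h^2$-parallelograms and $h^2$-parallelepipeds, $m=0$** [1, §5; 8; 9]. Here $V_i$ consists of the $\mathrm{BDM}_1$, or enhanced $\mathrm{BDDF}_1$, fields whose normal trace on $\Gamma_i$ is an $\mathrm{RT}_0$ trace. The form $a_h$ is the symmetric vertex quadrature.

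The paper [1] treats $\mathrm{RT}_0$ traces as piecewise constants. This is exact in two dimensions and on parallelogram facets. On other facets we read the coupling as prescribing the facet mean $\gamma_iv$, which conserves mass.

**(C) MPFA-O on polytopes, $m=0$** [1, §3.1.1]. Assume that the facets are planar and that the barycentric subdivision is a shape-regular simplicial mesh of size comparable to $h$. Assume also that each vertex $a$ of a cell $T$ lies in exactly $n$ facets $e_1,\dots,e_n$ of $T$.

Let $\sigma_l\subset e_l$ be the subfacet at $a$, and let $x_T$, $x_e$ be barycentres. Let $D$ and $B$ be the matrices with rows $x_{e_l}-x_T$ and $|\sigma_l|\nu_{T,e_l}$, assumed invertible. Let $K_T$ be the mean of $K$ on $T$. The MPFA-O relation between the vector $\mathbf j$ of outward subfacet fluxes and the pressures is
$$(p_T-p_{\sigma_l})_l=M_{T,a}\,\mathbf j,\qquad M_{T,a}=DK_T^{-1}B^{-1}.$$
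We impose the usual local coercivity condition (cf. [10, 11]):
$$|M_{T,a}|\lesssim h^{2-n},\qquad \mathbf j\cdot M_{T,a}\mathbf j\gtrsim h^{2-n}|\mathbf j|^2\quad\text{for all }\mathbf j\in\mathbb R^n. \tag{1}$$

Following the idea of [12], we identify a set of subfacet fluxes on $T$ with a vector field. It is the $\mathrm{RT}_0$ field on the subdivision of $T$ with least $L^2$ norm among those that have these fluxes, constant normal component on each subfacet, and constant divergence. The space $V_i$ consists of such fields in $H(\operatorname{div},\Omega_i)$ with $v\cdot\nu_i\in X_i$ on $\Gamma_i$. The mixed form of MPFA-O, as in [11], uses the possibly nonsymmetric form
$$a_h(w,v)=\sum_{T,a}\mathbf j_{T,a}(v)\cdot M_{T,a}\,\mathbf j_{T,a}(w).$$

### 2.3 The method

As in [1], we assume the mortar condition
$$\|\mu\|_F\lesssim\|Q_1\mu\|_F+\|Q_2\mu\|_F\qquad\text{for all }\mu\in\Lambda_H\text{ and all faces }F. \tag{2}$$
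Counting dimensions shows that (2) forces $h\lesssim H$.

For $\mu\in\Lambda_H$, put $\chi(\mu)=0$ in variant $\flat$. In variant $\sharp$, define $\chi=\chi(\mu)\in\Lambda_H$ on each face by
$$\langle(Q_1+Q_2)\chi,\eta\rangle_F=\langle(Q_1-Q_2)\mu,\eta\rangle_F\qquad\text{for all }\eta\in\Lambda_H. \tag{3}$$
This is uniquely solvable by (2). The two projections of [1] are then $t_i(\mu)=Q_i(\mu_i-\chi(\mu))$. In variant $\sharp$, $t_1(\mu)+t_2(\mu)$ is orthogonal to $\Lambda_H$. Let
$$V_h=\{v\in V:\ \text{there is }\mu\in\Lambda_H\text{ with }\gamma_iv=t_i(\mu)\text{ for all }i\}.$$
We call such a $\mu$ a *mortar* of $v$. The method seeks $u_h\in V_h$, with mortar $\lambda_h$, and $p_h\in W_h$ such that
$$a_h(u_h,v)=(p_h,\operatorname{div}v)\quad\text{for all }v\in V_h,\qquad P\operatorname{div}u_h=Pf. \tag{4}$$

### 2.4 Results

Define
$$\kappa=\begin{cases}h^2H^{-3/2}&\text{for }\flat\text{ with }m=0,\\ hH^{-1/2}&\text{for }\sharp\text{ with }k=0,\\ 0&\text{otherwise.}\end{cases}$$

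**Theorem 1 (upper bound).** *Consider scheme (A), (B) or (C), in either variant. Problem (4) has a unique solution $(u_h,p_h)$. Suppose that $u\in H^1(\Omega_i)^n$ for all $i$ and $p\in H^{3/2}(F)$ for all $F$, and put $N=\|u\|_1+|\nabla_\Gamma p|_{1/2,\Gamma}$. Then*
$$\|u-u_h\|+\|p-p_h\|\lesssim\mathcal E:=hN+H^{1/2}\|\lambda-\pi\lambda\|_\Gamma+\kappa\|\nabla_\Gamma p\|_\Gamma .$$
*Moreover, $\|\operatorname{div}(u-u_h)\|\lesssim h\|f\|_1$ whenever the right side is finite. Finally, $\|\lambda-\lambda_h\|_\Gamma\lesssim H^{-1/2}\mathcal E$ in variant $\flat$, and also in variant $\sharp$ if $h/H$ is below a fixed constant.*

Standard approximation theory [13] and (G1) bound the middle term of $\mathcal E$ in two ways:
$$H^{1/2}\|\lambda-\pi\lambda\|_\Gamma\lesssim H^{k+3/2}|\lambda|_{k+1,\Gamma},\qquad H^{1/2}\|\lambda-\pi\lambda\|_\Gamma\lesssim H^{k+1}|u|_{k+1}.$$
The first bound gives the table in Section 1.

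The second bound is useful when there are many subdomains. If $K$ is uniformly Lipschitz on the subdomains, then $N\lesssim\|u\|_1$ by (G1). When $\kappa=0$, the error is therefore $\lesssim h\|u\|_1+H^{k+1}|u|_{k+1}$. This contains no interface norms and holds even for subdomains of diameter comparable to $H$.

**Theorem 2 (pressure).** *Consider scheme (A) or (B), in either variant, on a fixed decomposition with $K$ Lipschitz on each subdomain. Assume elliptic regularity: $\|K\nabla q\|_1\lesssim\|\xi\|$ whenever $q\in H_0^1(\Omega)$ and $-\operatorname{div}K\nabla q=\xi\in L^2(\Omega)$ in $\Omega$. Then, with a constant that may depend on the decomposition,*
$$\|p-p_h\|\lesssim h\|u\|_1+H^{3/2}\|\lambda-\pi\lambda\|_\Gamma .$$
*For facewise smooth $\lambda$ this is $O(h+H^{k+5/2})$.*

**Theorem 3 (lower bounds).** *Put $\mathrm{err}=\|u-u_h\|+\|p-p_h\|$. Here the constants may depend on the solution and on the decomposition, which is fixed.*

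*(a) Suppose that $\|u\|_1<\infty$ and that, on some face $F$, $\lambda$ belongs to $H^{k+2}(F)$ and is not a polynomial of degree at most $k$. Then for every scheme and variant, and all admissible meshes with $H$ small,*
$$\mathrm{err}\gtrsim h+H^{k+3/2}.$$

*(b) There is a smooth problem with $K=I$ on two unit squares that has the following property. Take any scheme, variant and degree $k$, any large integer $L$, and any integer $J\ge k+2$. Then there are meshes, uniformly satisfying all the assumptions, with $H=1/(16L)$ and $h\simeq H/J$, for which*
$$\mathrm{err}\simeq h+H^{k+3/2}+\kappa .$$

In particular, when $H/h$ is fixed, variant $\flat$ on rectangles can converge with order exactly $1/2$. The first order observed in the experiments of [1] therefore does not hold on all admissible grids.

## 3. Properties of the subdomain schemes

For $q\in H^1(\Omega)$ and $v\in V$, define the coupling defect
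$$E(q,v)=\sum_i\langle q,\gamma_iv\rangle_{\Gamma_i}.$$
All three schemes have the following properties.

* **(S1)** For $v\in V_i$, $\|v\cdot\nu_i\|_{\Gamma_i}\lesssim h^{-1/2}\|v\|$ and $\|\operatorname{div}v\|\lesssim\|P\operatorname{div}v\|$.
* **(S2)** On $V$, $a_h(v,v)\gtrsim\|v\|^2$ and $|a_h(w,v)|\lesssim\|w\|\|v\|$.
* **(S3)** Let $g\in X_i$, and let a number $\alpha_e$ be given for each oriented interior facet of $\Omega_i$. There is $v\in V_i$ with $\gamma_iv=g$, flux $\alpha_e$ through $e$, zero flux through the facets on $\partial\Omega$, and $\|v\|^2\lesssim h\|g\|^2+h^{2-n}\sum_e\alpha_e^2$.
* **(S4)** There is a linear map $\Pi:H^1(\Omega_i)^n\to V_i$ with $P\operatorname{div}\Pi w=P\operatorname{div}w$, $\gamma_i\Pi w=Q_i(w\cdot\nu_i)$ and $\|w-\Pi w\|\lesssim h\|w\|_1$.
* **(S5)** If $q\in H_0^1(\Omega)$ and $w=-K\nabla q$ has $\|w\|_1<\infty$, then for all $v\in V$,
$$|a_h(\Pi w,v)-(q,\operatorname{div}v)+E(q,v)|\lesssim h\|w\|_1\|v\|.$$

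**Verification for (A) and (B).** Properties (S1) and (S3) follow by scaling, and (S2) is proved in [8, 9]. Let $\Pi^B$ and $\Pi^{RT}$ be the canonical interpolants. Both preserve facet fluxes and have $L^2$ error $\lesssim h\|w\|_1$. Put $\bar v=v$ in (A) and $\bar v=\Pi^{RT}v$ in (B). Then $\|\bar v\|\lesssim\|v\|$, $\operatorname{div}\bar v=\operatorname{div}v$, and $\bar v\cdot\nu_i=v\cdot\nu_i$ on $\Gamma_i$.

We use the quadrature estimates [8, Lemmas 3.3 and 3.5] and [9, Lemmas 3.7 and 3.8], also used in [1]:
$$|a_h(\Pi^Bw,v-\bar v)|+|a_h(\Pi^Bw,\bar v)-(K^{-1}\Pi^Bw,\bar v)|\lesssim h\|w\|_1\|v\|.$$

In (A) take $\Pi=\Pi^B$. In (B) obtain $\Pi w$ from $\Pi^Bw$ by replacing its normal trace on $\Gamma_i$ with that of $\Pi^{RT}w$. By scaling, $\|\Pi w-\Pi^Bw\|\lesssim\|\Pi^{RT}w-\Pi^Bw\|\lesssim h\|w\|_1$. Thus (S4) holds in both cases. Up to an error $O(h\|w\|_1\|v\|)$, the quantity $a_h(\Pi w,v)$ equals
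$$(K^{-1}w,\bar v)=(q,\operatorname{div}v)-\sum_i\langle q,v\cdot\nu_i\rangle_{\Gamma_i}.$$
This is (S5) whenever $v\cdot\nu_i=\gamma_iv$.

On a non-parallelogram facet in (B), $v\cdot\nu_i$ is a constant divided by the surface Jacobian, which equals $|e|(1+O(h))$. Hence $\|R_i(v\cdot\nu_i)\|_{\Gamma_i}\lesssim h^{1/2}\|v\|_{\Omega_i}$. The cellwise trace and Poincaré inequalities give $\|R_iq\|_{\Gamma_i}\lesssim h^{1/2}\|\nabla q\|_{\Omega_i}$. So the extra terms $\langle R_iq,R_i(v\cdot\nu_i)\rangle$ satisfy the bound in (S5).

**Verification for (C).** We have
$$\|v\|_T^2\simeq h^{2-n}\sum_a|\mathbf j_{T,a}(v)|^2 .$$
The lower bound follows by scaling. For the upper bound, construct a competitor by routing the fluxes along a spanning tree of the boundedly many simplices in $T$. Together with (1), this gives (S1)–(S3).

Let $\Pi$ preserve the subfacet fluxes off $\Gamma$ and the facet fluxes on $\Gamma$. A constant field is orthogonal to all divergence-free fields with zero normal trace on $\partial T$. It is therefore the minimizer for its own fluxes, and $\Pi$ reproduces it. The trace and Poincaré inequalities on $T$ now give (S4).

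For (S5), let $l$ be affine on $T$, with $\nabla l$ the mean of $\nabla q$, and put $c=-K_T\nabla l$. Then
$$\|\nabla(q-l)\|_T+\|\Pi w-c\|_T\lesssim h\|w\|_{1,T},\qquad M_{T,a}\,\mathbf j_{T,a}(c)=-D\nabla l .$$
Let subscripts $T$ and $e$ denote means, and let $j_{T,e}(v)$ be the outward flux through $e$. The contribution of $T$ to $a_h(c,v)$ is exactly $\sum_ej_{T,e}(v)(l_T-l_e)$. Also
$$|(q-l)_T-(q-l)_e|\lesssim h^{1-n/2}\|\nabla(q-l)\|_T,\qquad |j_{T,e}(v)|\lesssim h^{n/2-1}\|v\|_T .$$
Hence, up to an error $O(h\|w\|_1\|v\|)$, the quantity $a_h(\Pi w,v)$ equals
$$\sum_{T,e}j_{T,e}(v)(q_T-q_e)=(q,\operatorname{div}v)-E(q,v).\qquad\square$$

## 4. Interface estimates

Put $\varepsilon=(h/H)^{1/2}$, so that $\varepsilon\lesssim1$. For $y$ in a mortar element $\tau$, put $d(y)=\operatorname{dist}(y,\partial\tau)$. Define the bubble $b=d/H$ and the strip $S=\{d\le h\}$.

Call a facet *cut* if it is not contained in a single closed mortar element. All cut facets lie in $S$.

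For a function $\psi$ that is $H^1$ on each mortar element, put $\|\psi\|_*=\|\psi\|+H\|\nabla_\Gamma\psi\|$, with the gradient taken elementwise. For piecewise polynomials $\zeta$ of degree at most $k+1$, scaling gives
$$\|\zeta\|_*+\|b\zeta\|_*\lesssim\|\zeta\|,\qquad\|\zeta\|^2\lesssim\langle\zeta,b\zeta\rangle. \tag{5}$$
If $\varphi_A$ is the mean of $\varphi$ on $A\subset F$, Jensen's inequality gives
$$\|\varphi-\varphi_A\|_A^2\le|A|^{-1}(\operatorname{diam}A)^n\,|\varphi|_{1/2,A}^2. \tag{6}$$
We also use the identity
$$\langle(Q_1-Q_2)\mu,\varphi\rangle_F=\langle R_2\mu,R_2\varphi\rangle_F-\langle R_1\mu,R_1\varphi\rangle_F. \tag{7}$$

**Lemma 1.** *The following estimates hold on each face, for $i=1,2$.*

*(a) $\|\psi\|_S+\|R_i\psi\|\lesssim\varepsilon\|\psi\|_*$.*

*(b) For $\varphi\in H^{1/2}(F)$,*
$$\|\varphi-\pi\varphi\|\lesssim H^{1/2}|\varphi|_{1/2},\qquad\|R_i\varphi\|+\|R_i\pi\varphi\|\lesssim h^{1/2}|\varphi|_{1/2},$$
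$$\|\varphi\|_S\lesssim H^{1/2}|\varphi|_{1/2}+\varepsilon\|\varphi\|.$$

*(c) $\|q-\pi q\|_*\lesssim H\|\nabla_\Gamma q\|$ if $k=0$, and $\|q-\pi q\|_*\lesssim H^{3/2}|\nabla_\Gamma q|_{1/2}$ if $k\ge1$.*

*Proof.* (a) Let $\varrho\simeq H$ be the inradius of $\tau$. If $h>\varrho/2$, the bound on $S\cap\tau$ is trivial. Otherwise, $S\cap\tau$ is covered by the dilates of $\partial\tau$ about the incentre with ratios in $[1-h/\varrho,1]$. Integrating the trace inequality over these dilates gives
$$\|\psi\|_{S\cap\tau}^2\lesssim h\left(H^{-1}\|\psi\|_\tau^2+H\|\nabla_\Gamma\psi\|_\tau^2\right).$$
This bounds $\|\psi\|_S$. To bound $R_i\psi$, use $\|R_i\psi\|_e\le\|\psi\|_e$ on cut facets and $\|R_i\psi\|_e\lesssim h\|\nabla_\Gamma\psi\|_e$ on the others.

(b) The bound on $R_i\varphi$ is (6), applied on each facet.

Let $\theta_j\in\Lambda_H$ be the hat functions if $k\ge1$, and the indicators of the elements if $k=0$. The Clément-type operator $\mathcal I\varphi=\sum_j\varphi_{\operatorname{supp}\theta_j}\theta_j$ is bounded in $L^2$ and preserves constants.

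Fix $\tau$. Let $A$ be the set of points of $F$ within distance $h+2H$ of $\tau$, and put $\tilde\varphi=(\varphi-\varphi_A)1_A$. On every facet that meets $\tau$ we have $\mathcal I\varphi=\varphi_A+\mathcal I\tilde\varphi$. By (a), (5) and (6),
$$\|\varphi-\mathcal I\varphi\|_\tau+\varepsilon^{-1}\|R_i\mathcal I\varphi\|_\tau\lesssim\|\tilde\varphi\|\lesssim H^{1/2}|\varphi|_{1/2,A}.$$
The sets $A$ have bounded overlap, so the same estimate holds on $F$. Both $\|\varphi-\pi\varphi\|$ and $\|\pi\varphi-\mathcal I\varphi\|$ are at most $\|\varphi-\mathcal I\varphi\|$. This proves the first claim. It also gives
$$\|R_i\pi\varphi\|\lesssim\|R_i\mathcal I\varphi\|+\varepsilon\|\pi\varphi-\mathcal I\varphi\|\lesssim h^{1/2}|\varphi|_{1/2}.$$
For the last claim, write $\varphi=(\varphi-\pi\varphi)+\pi\varphi$ and apply (a) to $\pi\varphi$.

(c) For $k=0$ this is Poincaré's inequality. For $k\ge1$, the linear nodal interpolant $\eta\in\Lambda_H$ of $q$ is defined because $\dim F\le2$. It satisfies $\|q-\eta\|_*\lesssim H^{3/2}|\nabla_\Gamma q|_{1/2}$ by the fractional Bramble–Hilbert lemma [13]. By (5), $\|\pi q-\eta\|_*\lesssim\|\pi(q-\eta)\|\le\|q-\eta\|$. $\square$

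The next lemma improves the factor $h^{-1/2}$ in (S1) to $H^{-1/2}$ for traces that come from the mortar space. It uses the bubble technique of a posteriori error analysis [14].

**Lemma 2.** *There is a constant $\delta>0$ such that the following holds for all $v\in V_i$.*

*(a) $|\langle\gamma_iv,b\zeta\rangle_{\Gamma_i}|\lesssim H^{-1/2}\|v\|_V\|\zeta\|$ for all piecewise polynomials $\zeta$ of degree at most $k+1$ on the mortar mesh.*

*(b) If $\gamma_iv=Q_i\eta$ with $\eta\in\Lambda_H$, then $\|\gamma_iv\|\lesssim H^{-1/2}\|v\|_V$. If also $h\le\delta H$, then $\|\eta\|_{\Gamma_i}\lesssim H^{-1/2}\|v\|_V$.*

*Proof.* (a) On the sets in (G2) put
$$\Phi(y-t\nu_i)=H^{-1}\zeta(y)\,\bigl(d(y)-t/c_0\bigr)_+ ,$$
and put $\Phi=0$ elsewhere. Then $\Phi\in H^1(\Omega_i)$. Its trace is $b\zeta$ on $\Gamma_i$ and zero on the rest of $\partial\Omega_i$. Its support has thickness $O(H)$, so $\|\Phi\|_1\lesssim H^{-1/2}\|\zeta\|$.

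Green's formula gives the asserted bound for $\langle v\cdot\nu_i,b\zeta\rangle$. This differs from $\langle\gamma_iv,b\zeta\rangle$ by $\langle v\cdot\nu_i,R_i(b\zeta)\rangle$. By (S1), Lemma 1(a) and (5), the difference is $\lesssim h^{-1/2}\varepsilon\|v\|\|\zeta\|=H^{-1/2}\|v\|\|\zeta\|$.

(b) By (5), part (a) and Lemma 1(a),
$$\|\eta\|^2\lesssim\langle\gamma_iv,b\eta\rangle+\langle R_i\eta,b\eta\rangle\lesssim H^{-1/2}\|v\|_V\|\eta\|+\varepsilon\|\eta\|^2 .$$
Choose $\delta$ so that the last term can be absorbed when $h\le\delta H$. Both claims then follow in that case. If $h>\delta H$, the first claim follows from (S1). $\square$

**Lemma 3 (divergence-free lifting).** *Let $g\in X_i$ satisfy $|\langle g,\varphi\rangle_{\Gamma_i}|\le G\|\nabla\varphi\|_{\Omega_i}$ for all $\varphi\in H^1(\Omega_i)$. Then there is $v\in V_i$ with*
$$\gamma_iv=g,\qquad\operatorname{div}v=0,\qquad\|v\|\lesssim G+h^{1/2}\|g\|.$$

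*Proof.* For a cellwise constant $\xi$ on $\Omega_i$, put $|\xi|_h^2=h^{n-2}\sum_e[\xi]_e^2$. The sum is over interior facets, and $[\xi]_e$ is the jump.

We use the standard nodal smoothing of $\xi$. Let $\varphi$ be a continuous lowest-order nodal finite element function, taken on the barycentric subdivision in case (C). At each node, give it the value of $\xi$ in one of the cells containing that node. These cells are bounded in number. They are connected through interior facets because $\Omega_i$ is Lipschitz. Scaling therefore gives
$$\|\nabla\varphi\|_{\Omega_i}+h^{-1/2}\|\varphi-\xi\|_{\Gamma_i}\lesssim|\xi|_h .$$
Consequently $|\langle g,\xi\rangle|\lesssim(G+h^{1/2}\|g\|)\,|\xi|_h$.

By the Riesz theorem on the space of jump vectors, there are numbers $\alpha_e$ such that
$$\sum_e\alpha_e[\xi]_e=-\langle g,\xi\rangle\ \text{ for all }\xi,\qquad h^{2-n}\sum_e\alpha_e^2\lesssim(G+h^{1/2}\|g\|)^2 .$$
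The field $v$ given by (S3) has the required trace and norm. It satisfies $(\operatorname{div}v,\xi)=\sum_e\alpha_e[\xi]_e+\langle g,\xi\rangle=0$ for all $\xi$. Hence $\operatorname{div}v=0$ by (S1). $\square$

## 5. Approximation and consistency

**Proposition 4.** *Let $w\in H(\operatorname{div},\Omega)$ with $\|w\|_1<\infty$, and put $\ell=w\cdot\nu$ on $\Gamma$. There is $\Pi_Hw\in V_h$ with mortar $\pi\ell$ such that $\operatorname{div}\Pi_Hw=\operatorname{div}\Pi w$ and*
$$\|\Pi_Hw-\Pi w\|\lesssim H^{1/2}\|\ell-\pi\ell\|_\Gamma+h\|w\|_1\lesssim H\|w\|_1. \tag{8}$$
*Moreover, for all $q\in H^1(\Omega)$,*
$$|E(q,\Pi w)|+|E(q,\Pi_Hw)|\lesssim h\|\nabla q\|\,\|w\|_1. \tag{9}$$

*Proof.* Put $\chi=\chi(\pi\ell)$. We first show that on each face, for all $\varphi\in H^{1/2}(F)$,
$$\|\chi\|\lesssim hH^{-1/2}|\ell|_{1/2},\qquad|\langle Q_i\chi,\varphi\rangle|\lesssim h\,|\ell|_{1/2}|\varphi|_{1/2}. \tag{10}$$
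Only variant $\sharp$ needs proof. By (3), (7) and Lemma 1(b), every $\eta\in\Lambda_H$ satisfies
$$|\langle\chi,(Q_1+Q_2)\eta\rangle|\lesssim h^{1/2}|\ell|_{1/2}\bigl(\|R_1\eta\|+\|R_2\eta\|\bigr).$$

Take $\eta=\chi$. Then (2) and Lemma 1(a) give $\|\chi\|^2\lesssim h^{1/2}\varepsilon|\ell|_{1/2}\|\chi\|$, which is the first bound in (10).

Next take $\eta=\pi\varphi$. Lemma 1(b) gives $|\langle\chi,(Q_1+Q_2)\pi\varphi\rangle|\lesssim h|\ell|_{1/2}|\varphi|_{1/2}$. The difference
$$2Q_i\varphi-(Q_1+Q_2)\pi\varphi=2(\varphi-\pi\varphi)-2R_i\varphi+(R_1+R_2)\pi\varphi$$
has norm $\lesssim H^{1/2}|\varphi|_{1/2}$. Pairing it with $\chi$ and using the first bound proves the second bound in (10).

Now put
$$g_i=t_i(\pi\ell)-\gamma_i\Pi w=-Q_i(\ell_i-\pi\ell_i)-Q_i\chi .$$
By orthogonality,
$$\langle Q_i(\ell-\pi\ell),\varphi\rangle=\langle\ell-\pi\ell,\ \varphi-\pi\varphi-R_i\varphi\rangle .$$
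By Lemma 1(b), (10) and (G1), the hypothesis of Lemma 3 therefore holds for $g_i$, with
$$G+h^{1/2}\|g_i\|\lesssim H^{1/2}\|\ell-\pi\ell\|_{\Gamma_i}+h|\ell|_{1/2,\Gamma_i}.$$
Define $\Pi_Hw$ by adding the resulting liftings to $\Pi w$. Summing squares, and using $|\ell|_{1/2,\Gamma}\lesssim\|w\|_1$ and Lemma 1(b), gives (8).

Finally,
$$E(q,\Pi w)=\sum_F\langle(Q_1-Q_2)\ell,q\rangle_F,\qquad E(q,\Pi_Hw)=\sum_F\langle(Q_1-Q_2)\pi\ell-(Q_1+Q_2)\chi,\,q\rangle_F .$$
So (9) follows from (7), Lemma 1(b), (10) and (G1). $\square$

**Proposition 5.** *Let $q\in H^1(\Omega)$ belong to $H^{3/2}(F)$ on every face. Then for all $v\in V_h$,*
$$|E(q,v)|\lesssim\bigl(h|\nabla_\Gamma q|_{1/2,\Gamma}+\kappa\|\nabla_\Gamma q\|_\Gamma\bigr)\|v\|_V .$$

*Proof.* Let $\mu$ be a mortar of $v$.

*Variant $\flat$.* By (2) and Lemma 2(b), $\|\mu\|_\Gamma\lesssim H^{-1/2}\|v\|_V$. By (7), it suffices to estimate $\langle R_iq,R_i\mu\rangle_F$.

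If $m=1$, Poincaré's inequality and (6) on each facet give
$$\|R_iq\|\lesssim h^{3/2}|\nabla_\Gamma q|_{1/2}\lesssim hH^{1/2}|\nabla_\Gamma q|_{1/2},$$
and the claim follows.

Now let $m=0$. The uncut facets contribute at most a constant times
$$\sum_eh^2\|\nabla_\Gamma q\|_e\|\nabla_\Gamma\mu\|_e\lesssim h^2H^{-1}\|\nabla_\Gamma q\|\,\|\mu\|.$$
By Lemma 1(a) and (b), the cut facets contribute at most a constant times
$$h\|\nabla_\Gamma q\|_S\|\mu\|_S\lesssim h\bigl(H^{1/2}|\nabla_\Gamma q|_{1/2}+\varepsilon\|\nabla_\Gamma q\|\bigr)\,\varepsilon\|\mu\|.$$
Sum over the faces, and insert $\varepsilon^2=h/H$ and the bound on $\|\mu\|_\Gamma$. This gives the claim with $\kappa=h^2H^{-3/2}$.

*Variant $\sharp$.* Put $\psi=q-\pi q$ and $\eta^{(i)}=\mu_i-\chi(\mu)$, so that $\gamma_iv=Q_i\eta^{(i)}$. Since $t_1(\mu)+t_2(\mu)\perp\Lambda_H$,
$$E(q,v)=\sum_i\langle\psi,\gamma_iv\rangle_{\Gamma_i}.$$
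We claim that
$$|E(q,v)|\lesssim\varepsilon^2H^{-1/2}\|\psi\|_*\|v\|_V. \tag{11}$$
If $h>\delta H$, then $\varepsilon\simeq1$, and (11) follows from Lemma 2(b). If $h\le\delta H$, we use in addition that $\psi\perp\Lambda_H$:
$$\langle\psi,Q_i\eta^{(i)}\rangle=-\langle\psi,R_i\eta^{(i)}\rangle=-\langle R_i\psi,R_i\eta^{(i)}\rangle .$$
By Lemma 1(a) and (5), this is $\lesssim\varepsilon^2\|\psi\|_*\|\eta^{(i)}\|$ in absolute value. Lemma 2(b) then gives (11).

Since $\varepsilon^2H^{-1/2}=hH^{-3/2}$, Lemma 1(c) completes the proof. $\square$

## 6. Proofs of the upper bounds

### Proof of Theorem 1

Given $\xi\in W_h$, choose $w\in H^1(\Omega)^n$ with $\operatorname{div}w=\xi$ and $\|w\|_1\lesssim\|\xi\|$. By Proposition 4, (S1) and (S4), the field $v=\Pi_Hw\in V_h$ satisfies
$$P\operatorname{div}v=\xi,\qquad\|v\|_V\lesssim\|\xi\|. \tag{12}$$
Together with (S2), this shows that the square system (4) is uniquely solvable.

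Put
$$z=\Pi u-u_h,\qquad z_H=\Pi_Hu-u_h\in V_h .$$
By (4), (S4) and (S1), both fields are divergence-free in each subdomain. In particular, $\operatorname{div}(u-u_h)=\operatorname{div}(u-\Pi u)$. The divergence estimate is therefore the standard interpolation estimate (see [8, 9] for scheme (B)).

Subtracting (4) from (S5) gives the error equation
$$|a_h(z,v)-(p-p_h,\operatorname{div}v)+E(p,v)|\lesssim h\|u\|_1\|v\|\qquad\text{for all }v\in V_h. \tag{13}$$
Take $v=z_H$. By (S2), (8) and Proposition 5,
$$\|z_H\|^2\lesssim a_h(\Pi_Hu-\Pi u,z_H)+a_h(z,z_H)\lesssim\mathcal E\|z_H\|.$$
Hence
$$\|z_H\|+\|z\|+\|u-u_h\|\lesssim\mathcal E. \tag{14}$$

Next take $\xi=Pp-p_h$ and any $v\in V_h$ satisfying (12). We have $\|\xi\|^2=(\xi,\operatorname{div}v)$ and $\|p-Pp\|\lesssim h\|u\|$. So (13) yields
$$\|\xi\|^2\le|a_h(z,v)|+|E(p,v)|+Ch\|u\|_1\|\xi\|. \tag{15}$$
By (14) and Proposition 5, $\|\xi\|\lesssim\mathcal E$. This proves the pressure bound.

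Finally, $z_H$ has mortar $\mu=\pi\lambda-\lambda_h$. In variant $\flat$, (2) and Lemma 2(b) give $\|\mu\|_\Gamma\lesssim H^{-1/2}\|z_H\|$. In variant $\sharp$ with $h\le\delta H$, Lemma 2(b) gives this bound for both $\mu-\chi(\mu)$ and $-\mu-\chi(\mu)$, and hence for $\mu$. Adding $\|\lambda-\pi\lambda\|_\Gamma\le H^{-1/2}\mathcal E$ finishes the proof. $\square$

### Proof of Theorem 2

On the fixed decomposition, the trace theorem gives $N+\|\nabla_\Gamma p\|_\Gamma\lesssim\|u\|_1$.

Let $\xi=Pp-p_h$. Let $q\in H_0^1(\Omega)$ and $w=-K\nabla q$ solve $\operatorname{div}w=\xi$. By regularity and the trace theorem,
$$\|w\|_1+|\nabla_\Gamma q|_{1/2,\Gamma}+\|\nabla_\Gamma q\|_\Gamma\lesssim\|\xi\|.$$
The field $v=\Pi_Hw$ satisfies (12), so (15) holds for it. By (9), $|E(p,v)|\lesssim h\|u\|_1\|\xi\|$.

By symmetry,
$$a_h(z,v)=a_h(z,\Pi_Hw-\Pi w)+a_h(\Pi w,z).$$
Apply (8) to the first term and (S5) to the second. Since $\operatorname{div}z=0$, we obtain
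$$|a_h(z,v)|\lesssim H\mathcal E\|\xi\|+|E(q,z)|.$$
Now write $z=(\Pi u-\Pi_Hu)+z_H$. Estimate (9) applies to the first part and Proposition 5 to the second, so
$$|E(q,z)|\lesssim\bigl(h\|u\|_1+(h+\kappa)\mathcal E\bigr)\|\xi\|.$$
Altogether,
$$\|\xi\|\lesssim h\|u\|_1+(H+\kappa)\mathcal E .$$

In every case $\kappa\lesssim hH^{-1/2}$. Hence $\kappa\lesssim1$, $H\kappa\lesssim h$ and $\kappa^2\lesssim h$. Also $H^{1/2}\|\lambda-\pi\lambda\|_\Gamma\lesssim H\|u\|_1$. Therefore
$$(H+\kappa)\mathcal E\lesssim h\|u\|_1+H^{3/2}\|\lambda-\pi\lambda\|_\Gamma .$$
Adding $\|p-Pp\|\lesssim h\|u\|$ completes the proof. $\square$

## 7. Proof of Theorem 3

### Part (a)

**The term $h$.** On each cell choose an affine function $l$ with
$$\|p-l\|_T+h\|\nabla(p-l)\|_T\lesssim h^2\|u\|_{1,T}.$$
The cell contains a ball of radius comparable to $h$, so $\|l-c\|_T\gtrsim h\|\nabla l\|_T$ for every constant $c$. Since $\nabla p\not\equiv0$, it follows for small $h$ that
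$$\mathrm{err}\ge\|p-p_h\|\ge c\,h\|\nabla p\|-Ch^2\|u\|_1\gtrsim h .$$
By (S4), this implies
$$h+\|z\|\lesssim\mathrm{err}. \tag{16}$$

**The term $H^{k+3/2}$.** If $h>\delta H$, then $H^{k+3/2}\lesssim h$ and we are done. Assume $h\le\delta H$.

On each $\tau\subset F$, let $\pi^b_j$ be the projection onto polynomials of degree $j$ in the inner product $\langle b\,\cdot,\cdot\rangle_\tau$. Put $\zeta=(\pi_{k+1}^b-\pi_k^b)\lambda$ on $F$ and $\zeta=0$ on the other faces. Then
$$b\zeta\perp\Lambda_H,\qquad\langle\lambda,b\zeta\rangle=\langle\zeta,b\zeta\rangle\gtrsim\|\zeta\|^2 .$$
The projection $\pi^b_{k+1}$ is $L^2$-stable by (5). The inverse inequality and the Bramble–Hilbert lemma therefore give
$$C\|\zeta\|_\tau\ge H^{k+1}|\zeta|_{k+1,\tau}=H^{k+1}|\pi^b_{k+1}\lambda|_{k+1,\tau}\ge H^{k+1}|\lambda|_{k+1,\tau}-CH^{k+2}|\lambda|_{k+2,\tau}.$$
Since $|\lambda|_{k+1,F}>0$, we get $\|\zeta\|\gtrsim H^{k+1}$ for small $H$.

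On side $1$ of $F$, put $\eta=\lambda_h-\chi(\lambda_h)$ and $\eta^*=\pi\lambda-\chi(\pi\lambda)$. Then
$$\gamma_1z=Q_1(\lambda-\eta),\qquad\gamma_1z_H=Q_1(\eta^*-\eta).$$
By Lemma 1(b) and (10), $\|R_1(\lambda-\eta^*)\|\lesssim h^{1/2}$. By Lemma 2(b) and (8),
$$\|\eta^*-\eta\|\lesssim H^{-1/2}\|z_H\|\lesssim H^{-1/2}(\|z\|+H).$$
With Lemma 1(a), these two bounds give
$$\|R_1(\lambda-\eta)\|\lesssim h^{1/2}+H^{-1/2}\|z\|.$$
Using $b\zeta\perp\eta$, Lemma 2(a) and Lemma 1(a), we conclude that
$$\|\zeta\|^2\lesssim\langle\lambda-\eta,b\zeta\rangle=\langle\gamma_1z,b\zeta\rangle+\langle R_1(\lambda-\eta),R_1(b\zeta)\rangle\lesssim H^{-1/2}(\|z\|+h)\|\zeta\|.$$
Thus $H^{k+3/2}\lesssim\|z\|+h\lesssim\mathrm{err}$. $\square$

### Part (b)

**The problem.** Let $\Omega_1=(-1,0)\times(0,1)$, $\Omega_2=(0,1)^2$, $F=\{0\}\times(0,1)$ and $K=I$. Choose $p\in C_c^\infty(\Omega)$ with
$$p(0,y)=y\ \text{ for }\tfrac14\le y\le\tfrac34,\qquad\partial_xp(0,\cdot)\not\equiv0 .$$
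Then $\lambda$ is nonzero and compactly supported in $F$, so it is not a polynomial. By Theorem 1 and part (a), it remains to construct admissible meshes with $\mathrm{err}\gtrsim\kappa$.

**The meshes.** Take the uniform mortar mesh of size $H$, and put $s=H/J$. Divide $F$ into *blocks* $(y_0-2H,y_0+2H)$. Call the $1/(8H)$ blocks inside $(\frac14,\frac34)$ *active*.

On $\Omega_1$ use the square grid of step $s$. On $\Omega_2$ use the tensor grid obtained from the same square grid by changing the $y$-partition in each block as follows.

* If $k=0$, merge the two intervals adjacent to $y_0$.
* If $k\ge1$, bisect every interval in $(y_0-H,y_0+H)$.

For scheme (A), cut each rectangle into two triangles. For scheme (C), the matrices $M_{T,a}$ are diagonal with entries in $[\frac12,2]$, so (1) holds.

Condition (2) holds uniformly through side $1$, whose grid refines the mortar mesh. For large $J$ this follows from Lemma 1(a) and (5). For each of the finitely many remaining $J$, it follows by scaling from the injectivity of $Q_1$ on polynomials of degree $k$ on $\tau$. Indeed, such a polynomial with zero mean on $J>k$ disjoint intervals vanishes.

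**Reduction to one test function.** Below we choose $\mu\in\Lambda_H$ such that each $t_i(\mu)$ has norm $\lesssim1$, is supported in the active blocks, and is odd about the centre of each block. By (6) on the blocks and (G1),
$$|\langle t_i(\mu),\varphi\rangle|\lesssim H^{1/2}\|\nabla\varphi\|_{\Omega_i}.$$
Lemma 3 then gives a divergence-free $v\in V_h$ with mortar $\mu$ and $\|v\|\lesssim H^{1/2}$. By (13) and (16),
$$\mathrm{err}\gtrsim H^{-1/2}|E(p,v)|,\qquad E(p,v)=\langle p,\,t_1(\mu)+t_2(\mu)\rangle_F. \tag{17}$$
It remains to compute $E(p,v)$ in the cases where $\kappa\neq0$.

**The case $k\ge1$, variant $\flat$, $m=0$.** On each active block, let $\mu$ be continuous and piecewise linear with nodal values $0,-1,0,1,0$. Let $\mu=0$ elsewhere. The grids are symmetric about $y_0$, so the $t_i(\mu)$ have the required properties.

On a mortar element where $\mu'=\pm1/H$ and the facets have length $s'$,
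$$\langle R_ip,R_i\mu\rangle_\tau=\pm\frac{(s')^2}{12}.$$
The signs on the four elements of a block are $-,+,+,-$. Side $1$ therefore contributes $0$, and side $2$ contributes $-s^2/6+s^2/24=-s^2/8$. By (7), $|E(p,v)|=s^2/(64H)$. Now (17) gives $\mathrm{err}\gtrsim h^2H^{-3/2}$.

**The case $k=0$.** On each active block, let $\mu=\operatorname{sign}(y-y_0)$ for $|y-y_0|<H$. Let $\mu=0$ elsewhere. Then $R_1\mu=0$, and $R_2\mu$ is supported in the merged facets $(y_0-s,y_0+s)$. On such a facet, $Q_2\mu=0$ if $m=0$, and $Q_2\mu=3(y-y_0)/(2s)$ if $m=1$.

On one active block we have $\langle p,\mu\rangle=H^2$ and
$$\bigl(\|R_2\mu\|^2,\ \langle p,R_2\mu\rangle\bigr)=:(\alpha,\beta)=\begin{cases}(2s,\ s^2),&m=0,\\(s/2,\ 0),&m=1.\end{cases}$$

In variant $\flat$ with $m=0$, we have $t_1+t_2=R_2\mu$. Hence $E(p,v)=s^2/(8H)$, and (17) gives $\mathrm{err}\gtrsim h^2H^{-3/2}$.

In variant $\sharp$, oddness gives $\pi R_2\mu=r\mu$ with $r=\alpha/(2H)\le\frac12$. Equation (3) then gives $\chi(\mu)=\frac r{2-r}\mu$. So the $t_i(\mu)$ have the required properties, and
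$$t_1+t_2=\frac2{2-r}\,(R_2\mu-r\mu).$$
Since $s\le H/2$, for both values of $m$ each active block contributes
$$\frac2{2-r}\Bigl(\beta-\frac{\alpha H}2\Bigr)\le-\frac{sH}4$$
to $E(p,v)$. Hence $|E(p,v)|\ge s/32$, and (17) gives $\mathrm{err}\gtrsim hH^{-1/2}$. $\square$
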